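\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[a4paper,margin=2.8cm]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remks}[thm]{Remarks}
\newtheorem{exm}[thm]{Example}
\numberwithin{equation}{section}
\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathbb D}
\newcommand{\sO}{\mathcal O}
\newcommand{\sB}{\mathcal B}
\newcommand{\sZ}{\mathcal Z}
\newcommand{\sF}{\mathcal F}
\newcommand{\sG}{\mathcal G}
\newcommand{\sH}{\mathcal H}
\newcommand{\sM}{\mathcal M}
\newcommand{\fX}{\mathfrak X}
\newcommand{\fT}{\mathfrak T}
\newcommand{\bR}{\mathbf R}
\newcommand{\bF}{\mathbf F}
\newcommand{\fil}{\mathrm{fil}}
\newcommand{\bfil}{\mathbf{fil}}
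\newcommand{\rp}{\mathrm{RP}}
\newcommand{\perf}{\mathrm{perf}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\e}{\epsilon}
\newcommand{\sHom}{\mathcal{H}om}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\dlog}{dlog}
\DeclareMathOperator*{\hocolim}{hocolim}
\DeclareMathOperator*{\holim}{holim}

\begin{document}
\title{Hodge--Witt duality for arbitrary modulus pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{quote}\emph{Abstract.}
Let $X$ be a Noetherian $F$-finite scheme, proper over a regular one, and let $E$ be an effective Cartier divisor with regular complement. To every real divisor supported on $E$, of any sign, we attach Hodge--Witt complexes with modulus, and we prove the dualities of Ekedahl, Kato and Milne for them. For simple normal crossing pairs these are the complexes of Krishna and Majumder. This removes from their duality theorems the regularity of $X$, the normal crossing and semistability hypotheses, and the effectivity of the modulus. The proof replaces resolution of singularities by an approximate form of local uniformization.
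\end{quote}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
Krishna and Majumder \cite{KM} recently extended the duality theorems of Ekedahl, Kato and Milne to a regular scheme with a modulus supported on a simple normal crossing (snc) divisor. We show here that such theorems hold with no assumption on the singularities at the boundary. We first describe the complexes which enter, and then state the results.

\subsection{The Hodge--Witt complexes of an arbitrary pair}\label{sec:setting}
Let $S$ be a connected, regular, Noetherian, $F$-finite $\F_p$-scheme of $p$-rank $e$. Let $f\colon X\to S$ be a proper morphism, and let $E\subset X$ be an effective Cartier divisor. \emph{Our only hypothesis is that $U=X\setminus E$ is regular, of constant $p$-rank $d$.} We fix $m\ge1$ and $0\le q\le d$, and put $q'=d-q$ and $\Lambda_m=\Z/p^m$.

A \emph{model} is a normal scheme $Y$ with a proper birational morphism to $X$ which is an isomorphism over $U$. Let $\pi\colon\fX=\varprojlim Y\to X$ be the Riemann--Zariski space. Let $L$ be the compact space of real valuations $v_x$ on residue fields of $U$ which have a center on $E$, normalized by $v_x(E)=1$. A \emph{modulus} is a continuous function $D\colon L\to\R$. Any $\R$-Cartier divisor on $X$ or on a model, supported over $E$, defines the modulus $x\mapsto v_x(D)$. Thus $E$ is the constant function $1$.

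Let $\fil_{<D}W_m\Omega^q$ be the sheaf on $\fX$ of Witt forms on $U$ whose logarithmic pole order is uniformly smaller than $D$ along all boundary divisors of all models (Definition~\ref{defn:fil}). We put
\[
\bfil_{<D}W_m\Omega^q=\bR\pi_*\fil_{<D}W_m\Omega^q,\qquad
\bfil_{D}W_m\Omega^q=\holim_{\delta\downarrow0}\bfil_{<D+\delta}W_m\Omega^q .
\]
Their cohomology is unchanged when $X$ is replaced by a model. They extend the filtered de Rham--Witt sheaves $\fil_DW_m\Omega^q_U$ of \cite{KM0,KM}.

\begin{thm}\label{thm:snc}
If $X$ is regular, $E$ is an snc divisor and $D$ is an integral divisor supported on $E$, then
\[
\bfil_DW_m\Omega^q\cong\fil_DW_m\Omega^q_U,\qquad
\bfil_{<D}W_m\Omega^q\cong\fil_{D-E}W_m\Omega^q_U .
\]
\end{thm}

\subsection{Ekedahl's duality for arbitrary pairs}
Let $K_X=(W_mf)^!W_m\Omega^e_S[e-d]$. This is a dualizing complex on $W_mX$ which restricts to $W_m\Omega^d_U$ (Lemma~\ref{lem:K}).

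\begin{thm}\label{thm:Ek}
For every modulus $D$, multiplication of forms induces an isomorphism
\[
\bfil_DW_m\Omega^q\xrightarrow{\ \cong\ }
\bR\sHom_{W_m\sO_X}(\bfil_{<-D}W_m\Omega^{q'},K_X).
\]
In particular, if $S$ is the spectrum of a perfect field $k$, then
\[
H^i(X,\bfil_DW_m\Omega^q)\cong
\Hom_{W_m(k)}\bigl(H^{d-i}(X,\bfil_{<-D}W_m\Omega^{q'}),W_m(k)\bigr).
\]
\end{thm}

By Theorem~\ref{thm:snc}, this contains \cite[Thm.~1.1]{KM}.

\subsection{Kato's duality for arbitrary pairs}
Let $\sZ^q=F(W_{m+1}\Omega^q_U)$, and consider the complex on $\fX$
\[
\sF^q_{<D}=\bigl[\fil_{<D}\sZ^q\xrightarrow{1-C}\fil_{<\max(D,D/p)}W_m\Omega^q\bigr].
\]
Its derived direct image extends to a complex $\bF^q_{<D}$ on Kato's relatively perfect site $S_\rp$ (\S\ref{sec:Kato}). Put $\bF^q_D=\holim_{\delta\downarrow0}\bF^q_{<D+\delta}$, and let $\D_S=\bR\sHom_{\Lambda_m}(-,W_m\Omega^{e,\rp}_{S,\log})$ be Kato's dualizing functor. Our main result is the following.

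\begin{thm}\label{thm:Kato}
For every modulus $D$, multiplication of forms induces isomorphisms on $S_\rp$
\[
\bF^q_D\xrightarrow{\ \cong\ }\D_S(\bF^{q'}_{<-D})[e-d],\qquad
\bF^{q'}_{<-D}\xrightarrow{\ \cong\ }\hocolim_{\delta\downarrow0}\D_S(\bF^q_{<D+\delta})[e-d].
\]
\end{thm}

Suppose that $S=X$, that $E$ is snc and that $D\ge0$ is integral. Then $\bF^q_{<D+\delta}$ is the complex $W_m\sF^{q,\rp}_{X|D}$ of \cite{KM} for $0<\delta\le1$, and $\bF^{q'}_{<-D}$ is the sheaf $W_m\Omega^{q',\rp}_{X|D+E,\log}$. We thus recover the two isomorphisms of \cite[Thms.~1.3, 6.6]{KM}.

\subsection{Milne's duality for arbitrary pairs}
The next theorem contains the dualities of \cite[Thms.~1.5, 1.8]{KM}. These treat snc pairs with $D\ge0$, for $e=0$ and for strictly semistable schemes with $e=1$.

\begin{thm}\label{thm:Milne}
Let $S=\Spec k[[z_1,\dots,z_e]]$, with $k$ finite and $e\ge0$, and let $o$ be its closed point. For every modulus $D$ there is an isomorphism
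\[
H^i(S,\bF^q_D)\xrightarrow{\ \cong\ }\Hom\bigl(H^{d+1-i}_o(S,\bF^{q'}_{<-D}),\Lambda_m\bigr).
\]
\end{thm}

Over a field we also get pairings of finite objects, in the same form as in \cite{KM}. Write $\bar H^i(\bfil_DW_m\Omega^q)$ for the image of $H^i(X,\bfil_DW_m\Omega^q)$ in $H^i(X,\bfil_{<D+E}W_m\Omega^q)$, and define $\bar H^i(\bF^q_D)$ likewise. In the situation of \cite{KM}, passing to the image changes nothing.

\begin{cor}\label{cor:finite}
Let $S=\Spec k$ with $k$ perfect. There is a perfect pairing of $W_m(k)$-modules of finite length
\[
\bar H^i(\bfil_DW_m\Omega^q)\times\bar H^{d-i}(\bfil_{-D-E}W_m\Omega^{q'})\to W_m(k).
\]
If $k$ is finite, there is a perfect pairing of finite groups
$\bar H^i(\bF^q_D)\times\bar H^{d+1-i}(\bF^{q'}_{-D-E})\to\Lambda_m$.
\end{cor}

\begin{remks}
(1) The dualities with a fixed modulus of Ren--R\"ulling \cite{RR}, like those of \cite{KM}, assume snc support. Gupta--Krishna \cite{GK} removed this assumption from the theorem of Jannsen--Saito--Zhao \cite{JSZ}, but their result concerns the limit over all moduli. The semistable case goes back to Zhao \cite{Zhao}.

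(2) Forms bounded by valuations are studied by Temkin \cite{Temkin}, H\"ubner \cite{Hubner}, Kelly--Miyazaki \cite{KeMi} and Merici--R\"ulling--Saito \cite{MRS}. Invariance of Hodge--Witt cohomology with modulus under blow-ups in normal crossing centers is due to Koizumi \cite{Koizumi} and Shiho \cite{Shiho}. We use errors which tend to zero in the manner of almost mathematics; compare \cite{Zavyalov}.

(3) We do not prove that $\bfil_{<D}W_m\Omega^q$ has coherent cohomology, or the analogue of \cite[Thm.~1.3(1)]{KM}. Coherence is false for a general modulus (Example~\ref{exm:infinite}). For an $\R$-Cartier divisor on $X$ it follows from \S\ref{sec:comparison} if an snc model exists, and we do not settle it otherwise. The report \cite{JS} sketches resolution for varieties over perfect fields of large characteristic, and mentions an anonymous proof in every characteristic. Nothing below depends on these.
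\end{remks}

\subsection{Layout of the paper}
In \S\ref{sec:fil} we define the sheaves and estimate Witt forms in terms of a $p$-basis. In \S\ref{sec:unif} we show that $\fX$ has a basis of neighborhoods which behave like snc pairs up to an arbitrarily small error $\e$. Their higher cohomology is $O(\e)$, as we prove in \S\ref{sec:coh} by comparing them with polydiscs over perfectoid spaces. In \S\ref{sec:Ek} we prove duality on these neighborhoods up to $O(\e)$ and glue. The remaining theorems are deduced in \S\ref{sec:Kato} and \S\ref{sec:Milne}.

\subsection{Notation}
All schemes are separated $\F_p$-schemes. We write $\varphi$ for the Frobenius endomorphism of $W_n\sO$, and $\sB^q=dV^{m-1}\Omega^{q-1}_U\subset\sZ^q$. The letter $c$ denotes a constant which depends only on $p,d,m$ and may change from line to line. Inequalities between moduli are pointwise. A map of complexes which is natural in $D$ is an \emph{almost isomorphism} if, for all $D<D'$, the transition from $D$ to $D'$ kills its kernel and cokernel on cohomology. Such maps satisfy the five lemma.

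\section{The filtered de Rham--Witt complex on the Riemann--Zariski space}\label{sec:fil}
This section contains the definitions, and the estimates which involve one valuation at a time.

\subsection{Valuations of forms}
By a valuation on a ring $A$ we mean a map $v\colon A\to\R\cup\{\infty\}$ induced by a real valuation of the residue field at a prime, called its support. Let $A_v$ be the local ring at the support and $\sH(v)$ the completed residue field. For $w=\sum V^j[a_j]\in W_n(A_v)$ put $v(w)=\min_jp^{n-1-j}v(a_j)$. For $\eta\in W_n\Omega^q_{A_v}$ put
\[
v(\eta)=\sup\Bigl\{\min_l\sum_iv(w_{l,i})\ :\ \eta=\sum_lw_{l,0}\,dw_{l,1}\cdots dw_{l,q}\Bigr\}.
\]
Then $v(\eta\xi)\ge v(\eta)+v(\xi)$ and $v(\dlog[a])\ge0$, and $F,V,d$ do not decrease $v$. For fixed $\eta$, the function $v\mapsto v(\eta)$ is lower semicontinuous.

For $n=1$ this is Temkin's K\"ahler seminorm, written additively. If $v^\sharp$ is any ultrametric extension of $v$ to $\Omega^\bullet_{A_v}$ with $v^\sharp(\eta\xi)\ge v^\sharp(\eta)+v^\sharp(\xi)$, then the definition gives
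\begin{equation}\label{eq:compare}
v^\sharp(da)\ge v(a)-r\ \text{ for all }a\quad\Longrightarrow\quad v^\sharp\ge v-qr\ \text{ on }\Omega^q_{A_v}.
\end{equation}

\begin{lem}[cf.\ \cite{Temkin}]\label{lem:complete}
The map $\Omega^q_{A_v}\to\Omega^q_{\sH(v)}$ preserves $v$ and has dense image. Adjoining a finite field to $\sH(v)$ also preserves $v$.
\end{lem}
\begin{proof}
Density holds because $v(da)\ge v(a)$. The separated completion $\widehat\Omega^\bullet$ of $\Omega^\bullet_{A_v}$ is an $\sH(v)$-algebra, and $d$ extends to a derivation $\sH(v)\to\widehat\Omega^1$ with the same bound. The induced map $\Omega^q_{\sH(v)}\to\widehat\Omega^q$ does not decrease $v$, which proves the first claim. An extension by a finite field has an orthonormal basis killed by $d$. Apply \eqref{eq:compare} to the minimum of the valuations of the coefficients in this basis.
\end{proof}

Let $A$ be a regular ring with a $p$-basis $t=(t_1,\dots,t_d)$ consisting of units. It is relatively perfect, hence formally \'etale, over $P=\F_p[t_1^{\pm1},\dots,t_d^{\pm1}]$. So there is a unique homomorphism
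\[
\tau\colon A\to A[[h_1,\dots,h_d]],\qquad\tau(a)=\sum_n\partial_n(a)h^n,
\]
with $\partial_0=\mathrm{id}$ and $\tau(t_i)=t_i(1+h_i)$. Its linear terms are the derivations $\theta_i=t_i\,\partial/\partial t_i$. By uniqueness,
\begin{equation}\label{eq:group}
\sum_{n,n'}\partial_{n'}\partial_n(a)\,u^{n'}h^n=\sum_n\partial_n(a)(u+h+uh)^n .
\end{equation}
In particular, $\partial_{n'}\partial_n$ is a $\Z$-linear combination of the $\partial_{n''}$ with $|n''|\le|n|+|n'|$. For $n\in[0,p^\nu)^d$ we have
\begin{equation}\label{eq:expand}
a=\sum_{I\in[0,p^\nu)^d}a_I^{p^\nu}t^I\quad\Longrightarrow\quad\partial_n(a)=\sum_I\binom Ina_I^{p^\nu}t^I.
\end{equation}

Now let $(K,v)$ be a valued field of $p$-rank $d$. A $p$-basis $t$ is an \emph{$\e$-basis} if $v(\dlog t)\le\e$, where $\dlog t=\dlog t_1\cdots\dlog t_d$. The number $v(\dlog t)$ plays the role of a log discrepancy (cf.\ \cite{Canton,Temkin}). We call $v$ \emph{bounded} if $v(\theta a)-v(a)$ is bounded below on $K^\times$ for each derivation $\theta$ of $K$.

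\begin{lem}\label{lem:basis}
\begin{enumerate}
\item If $v$ is bounded, then $\e$-bases exist for all $\e>0$.
\item If $v(\theta_ia)\ge v(a)-r$ for all $i$ and $a$, then $t$ is a $dr$-basis.
\item Let $t$ be an $\e$-basis. Then $v(\theta_ia)\ge v(a)-\e$. Every term in \eqref{eq:expand} has valuation at least $v(a)-dp^\nu\e$, and $v(\partial_na)\ge v(a)-dp\e|n|$ for all $n$.
\item If $K$ is complete, then $v(C\eta)\ge v(\eta)/p$ for every closed form $\eta\in\Omega^q_K$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) A generator $\eta$ of $\Omega^d_K$ has $v(\eta)<\infty$ by \eqref{eq:compare}. Write it as a sum of terms $a\dlog b_1\cdots\dlog b_d$ with $v(a)>v(\eta)-\e$. One term has valuation at most $v(\eta)$, and its $b$ is an $\e$-basis. Item (2) follows from \eqref{eq:compare}.

(3) Replacing $t_i$ by $a$ multiplies $\dlog t$ by $\theta_i(a)/a$, and the result has valuation at least $0$. This gives the first bound. For $\nu=1$, the $I$-th term of $a$ is $\prod_i(1-(\theta_i-I_i)^{p-1})a$, so the loss is at most $d(p-1)\e$. Iteration gives a loss of at most $d(p^\nu-1)\e$. For $n\neq0$, the least $\nu$ with $n\in[0,p^\nu)^d$ has $p^\nu\le p|n|$.

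(4) Derivations are linear maps of a finite dimensional space over the complete field $K^p$, so $v$ is bounded. Write $\eta=\sum a_J\dlog t_J$ in an $\e$-basis. Then $v(a_J)\ge v(\eta)-q\e$, and $C\eta=\sum(a_J)_0\dlog t_J$ in the notation of \eqref{eq:expand} with $\nu=1$. Use (3) and let $\e\to0$.
\end{proof}

\subsection{Coefficients of Witt forms}\label{sec:coeff}
A \emph{standard sheaf} is a subquotient $M=M_1/M_2$ of some $W_n\Omega^q_U$, where $M_1$ and $M_2$ are sums of kernels and images of composites of $F,V,R,d$. We use finitely many of these, and give their generic stalks the subquotient valuations.

Choose $s\ge0$ such that $M_1,M_2$ are submodules of $\varphi^s_*W_n\Omega^q$. For $A$ as above, $W_nP\to W_nA$ is flat and relatively perfect, and $M(A)=M(P)\otimes_{W_nP}W_nA$ \cite[\S4.1]{KM}. Grade $W_n\Omega^\bullet_P$ by $\Z^d$, giving $V^j[t^I]$ and $dV^j[t^I]$ the degree $p^{n-1-j}I$. A homogeneous element of degree $\chi$ has valuation at least $v(t^\chi)$.

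The kernel of $W_nP\to P$ is nilpotent, and graded $P$-modules are free. So $M(P)$ has a flag of graded submodules $\langle e_i,e_{i+1},\dots\rangle$ whose successive quotients are free of rank one over $P$, with $e_i$ homogeneous of some degree $\chi_i$. Every $\eta\in M(A)$ is then uniquely of the form
\[
\eta=\sum_i[a_i]^{p^s}e_i\quad(a_i\in A),\qquad\text{and we put}\qquad
v^\flat(\eta)=\min_i\bigl(p^{s+n-1}v(a_i)+v(t^{\chi_i})\bigr).
\]

\begin{lem}\label{lem:coeff}
One has $v^\flat\le v$ on $M(K)$. If $t$ is an $\e$-basis for $v$, then $v\le v^\flat+c\e$.
\end{lem}
\begin{proof}
The first claim is clear. For the second, extend the flag to one of $W_n\Omega^q_P$ passing through $M_2$ and $M_1$. The coefficients of a class are among those of any representative, so we may take $M=W_n\Omega^q$.

For fixed $s'\ge0$, every $w\in W_nK$ can be written as
\begin{equation}\label{eq:Witt}
w=\sum[b]^{p^{s'}}V^j[t^I],\quad\text{each term having valuation at least }v(w)-c\e,
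\end{equation}
and only $j\ge1$ occurs if $w\in VW_{n-1}K$. Indeed, expand the first nonzero component of $w$, say the $j$-th, by \eqref{eq:expand} with $\nu=s'+j$. Subtract the corresponding terms and repeat.

Say that a representation $\eta=\sum\varphi^s(w)e$, with homogeneous $e\in W_n\Omega^q_P$, has level at least $\gamma$ if $p^sv(w)+v(t^{\deg e})\ge\gamma$ for all its terms. By \eqref{eq:Witt} with $s'=s+n$, both $w$ and $dw$ have representations of level at least $v(w)-c\e$. Taking products and sums, $\eta$ has one of level at least $\gamma-c\e$ for each $\gamma<v(\eta)$. Expressing each $e$ homogeneously in the $e_i$ brings it to the form $\sum\varphi^s(w_i)e_i$ without loss.

Write $w_1=[a_1]+w'$, and expand $w'$ by \eqref{eq:Witt} with $s'=0$. For $j\ge1$ we have $\varphi^s(V^j[t^I])e_1\in\langle e_2,\dots\rangle$. Hence we may replace $w_1$ by $[a_1]$, changing the other $w_i$ and losing $c\e$. Continue with $w_2,w_3,\dots$.
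\end{proof}

\subsection{The sheaves}\label{sec:sheaves}
A \emph{chart} is an affine open $T=\Spec A^+$ of a model $Y$ on which $E$ has an equation $\varpi$. Put $A=A^+[1/\varpi]$, and let $\fT$ be the preimage of $T$ under $\pi_Y\colon\fX\to Y$. Let $L_T\subset L$ be the compact set of valuations of $A$ which are nonnegative on $A^+$ and have $v(\varpi)=1$.

The generic points of $V(\varpi)$ give finitely many \emph{Shilov points} $y\in L_T$. As $A^+$ is normal, $v_T(a):=\min_{x\in L_T}v_x(a)$ is attained at one of them. A point of $L$ is \emph{divisorial} if it is a Shilov point of some chart.

We use the following standard facts \cite[Ch.~II]{FK}. Every rational subdomain of $L_T$ is $L_{T'}$ for a chart $T'$ of a normalized blow-up. The space $\fT\setminus U$ is $\operatorname{Spa}(A,A^+)$, and passage to the rank one generization is a map $\sigma\colon\fT\setminus U\to L_T$. If $L_{T'}$ is a neighborhood of $\sigma(\xi)$ in $L_T$, then $\xi\in\fT'$. The stalks of $\bR\sigma_*$ are the cohomology of the fibers, which are irreducible. So $\bR\sigma_*\sigma^{-1}Q=Q$ for every sheaf $Q$ on $L_T$.

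\begin{defn}\label{defn:fil}
Let $j\colon U\to\fX$ be the inclusion. For a standard sheaf $M$ and a modulus $D$, the subsheaf $\fil_{<D}M\subset j_*M$ is given on charts by
\[
\Gamma(\fT,\fil_{<D}M)=\bigl\{\eta\in M(A):\ \inf\nolimits_y\,(v_y(\eta)+D(y))>0\bigr\},
\]
where $y$ runs over the divisorial points of $L_T$.
\end{defn}

Clearly $\fil_{<D}M=\bigcup_{\delta>0}\fil_{<D-\delta}M$. At a divisorial point, a uniformizer and lifts of a $p$-basis of the residue field form a $0$-basis, so $v_y=v_y^\flat$ for this basis. This has two consequences.

First, an isomorphism of standard sheaves induced by $F$, $V$ or $d$ preserves $v_y$, and one induced by $R$ divides it by $p$, because it carries a flag to a flag. In particular $v_y(C\eta)\ge v_y(\eta)/p$.

Second, $v_y$ is unchanged by passage to $X_l=X\otimes\F_{p^l}$. By Galois descent, $\fil_{<D}M$ commutes with this base change. We write $\bar\fX$ and $\bar L_T$ for the inverse limits over $l$ of the corresponding spaces.

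\section{Approximate uniformization}\label{sec:unif}
We now construct the neighborhoods which take the place of snc models.

\begin{defn}
An \emph{$\e$-chart} is a chart $T$ together with a $p$-basis $t$ of $A$, consisting of units, which is an $\e$-basis at every Shilov point. A function on $L_T$ is \emph{monomial} if it is a real affine function of $v_x(t_1),\dots,v_x(t_d)$.
\end{defn}

\begin{prop}\label{prop:unif}
Let $T$ be a chart, $x\in\bar L_T$ and $\e>0$. For some $l$ there is an $\e$-chart $(T',t)$ over $T\otimes\F_{p^l}$ such that $\bar L_{T'}$ is a rational neighborhood of $x$ in $\bar L_T$ on which each $v(t_i)$ varies by at most $\e$.
\end{prop}
\begin{proof}
\emph{Step 1: growth of Taylor coefficients.} Suppose that $A$ has a $p$-basis $t$ of units. As $A^+$ is $F$-finite, we have $A^+\subset\sum_I(\varpi^{-N_0}A^+)^pt^I$ for some $N_0$, where $I\in[0,p)^d$. Choose $N\ge1$ with $N\ge N_0+\lceil N/p\rceil$. Then $J=\varpi^{-N}A^+$ satisfies $J\subset\sum_IJ^pt^I$. Put $b=\max_I(-v_T(t^I))\ge0$ and, for $z\in L_T$,
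\[
\mu_\nu(z)=\sup\{-v_z(\partial_na):a\in J,\ n\in[0,p^\nu)^d\}.
\]
These $\partial_n$ are $A^{p^\nu}$-linear, so it suffices to let $a$ run over finitely many generators of $J$ over $(A^+)^{p^\nu}$. From $\tau(a^pt^I)=\tau(a)^pt^I(1+h)^I$ we get $\mu_{\nu+1}\le p\mu_\nu+b$. Hence
\begin{equation}\label{eq:monotone}
(\mu_\nu+b)/p^\nu\ \text{ is a non-increasing function of }\nu .
\end{equation}

\emph{Step 2: bounded points.} Assume that $v_x$ is a bounded valuation of a generic residue field of $A$. Fix a rational $\delta>0$, put $r=4dp\delta$, and choose a $\delta$-basis $t$ for $v_x$. After passing to a rational neighborhood of $x$, we may assume that $t$ is a $p$-basis of units of $A$ and that the $v(t_i)$ vary by at most $\e$.

Choose $\nu$ with $N+b<dp^\nu\delta$, and consider the conditions
\[
\mu_\nu(z)+b\le2dp^\nu\delta,\qquad v_z(\partial_na)\ge-r|n|/2\quad(a\in A^+,\ 0\ne n\in[0,p^\nu)^d).
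\]
They amount to finitely many inequalities $v_z(f_j)\ge\gamma_j$ with $f_j\in A$ and $\gamma_j\in\Q$. By Lemma~\ref{lem:basis}(3), these hold strictly at $x$. By \eqref{eq:monotone}, they imply $v_z(\partial_na)\ge-r|n|/2$ for all $n$ and all $a\in A^+$. They also imply this bound, up to a constant independent of $z$ and $n$, for $a=\varpi^{-1}$, and hence for each $a\in A$. It follows that
\[
\Sigma=\{z\in L_T:\ v_z(\partial_nf_j)+r|n|\ge\gamma_j\text{ for all }j,n\}
\]
is defined by finitely many of its inequalities, and these are strict at $x$. So $\Sigma=L_{T'}$ is a neighborhood of $x$, for a chart $T'$ with the same ring $A$.

For $z\in\Sigma$, pull back the Gauss valuation along $\tau$ to get the valuation
\begin{equation}\label{eq:smear}
v_{z^+}(a)=\min_n\bigl(v_z(\partial_na)+r|n|\bigr).
\end{equation}
It is nonnegative on $A^+$. It is at most $v_z$, and therefore equals $v_z$ on units such as $\varpi$. By \eqref{eq:group}, $z^+\in\Sigma$.

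Let $y$ be a Shilov point of $T'$. The center of $y^+$ on $T'$ is a prime containing $\varpi$ and contained in the center of $y$. So $y^+=y$, and $v_y(\theta_ia)\ge v_y(a)-r$. By Lemma~\ref{lem:basis}(2), $T'$ is a $dr$-chart. Take $\delta$ small.

\emph{Step 3: arbitrary points.} We move $x$ close to a bounded point by an automorphism. Shrink $T$ so that $A$ has a $p$-basis of units. By \eqref{eq:monotone} there is an integer $r$ with $\varpi^{r|n|}\partial_n(A^+)\subset\varpi^{2|n|}A^+$ for all $n$. For $g\in\F_{p^l}^d$, the homomorphism
\[
\alpha_g(a)=\sum_n\partial_n(a)\varpi^{r|n|}g^n
\]
is the identity modulo $\varpi^2$. It therefore defines an automorphism of the $\varpi$-adic completion of $A^+\otimes\F_{p^l}$.

Define $x^+\in L_T$ by \eqref{eq:smear}. Its support is a minimal prime, by \eqref{eq:expand} and Krull's intersection theorem. It is bounded by \eqref{eq:group}. Step 2 gives an $\e$-chart $(T'',t'')$ such that $L_{T''}$ is a neighborhood of $x^+$.

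For $a\in A$ outside the support of $x^+$, the terms of $\alpha_g(a)$ of least valuation at $x$ form a nonzero polynomial in $g$. So for any finite set of elements $a$, a general $g\in\bar\F_p^d$ satisfies $v_x(\alpha_ga)=v_{x^+}(a)$. We can thus choose $g$ so that $v_x\circ\alpha_g$ lies over the interior of $L_{T''}$.

The preimage of $L_{T''}$ under $\alpha_g$ is a rational neighborhood $L_{T'}$ of $x$. The map $\alpha_g$ identifies the completions of $T'$ and $T''\otimes\F_{p^l}$, and hence their Shilov points and completed residue fields. Approximate $\alpha_g(t''_i)$ by functions $t_i$ on $T'\setminus E$. The $t_i$ are units and $\dlog t$ generates $\Omega^d$ after completion, hence also after shrinking $T'$ around $E$. The bounds on $v_y(\dlog t)$ and on the variation of $v(t_i)$ survive a close enough approximation, by Lemma~\ref{lem:complete}.
\end{proof}

\begin{cor}\label{cor:charts}
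\begin{enumerate}
\item Let $T$ be an $\e$-chart and $D$ monomial. Let $\Gamma^\flat_D$ be the set of $\eta\in M(A)$ with $v_y^\flat(\eta)>-D(y)$ at the Shilov points. Then
$\Gamma^\flat_D\subset\Gamma(\fT,\fil_{<D}M)\subset\Gamma^\flat_{D+c\e}$.
\item For standard sheaves $M_2/M_3\subset M_1/M_3$ and any modulus $D$, the sequence
\[
0\to\fil_{<D}(M_2/M_3)\to\fil_{<D}(M_1/M_3)\to\fil_{<D}(M_1/M_2)\to0
\]
is exact.
\item On any chart, $\eta\in\Omega^q_A$ is a section of $\fil_{<D}\Omega^q$ if and only if $v_x(\eta)>-D(x)$ for all $x\in L_T$.
\end{enumerate}
\end{cor}
\begin{proof}
If $\ell$ is monomial, then $v_x(a)+\ell(x)$ attains its minimum at a Shilov point. For rational slopes this is the statement for an element $a^Nt^I$, and the general case follows by approximation. Now (1) follows from Lemma~\ref{lem:coeff}.

In (2) only surjectivity needs proof, and it can be checked locally on $\bar\fX$. A given section satisfies its bound with some margin $\delta>0$. Pass to an $\e$-chart on which $D$ varies by at most $\e$, with $c\e<\delta$. By (1), we can lift the section by lifting the $e_i$.

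In (3), the condition is sufficient by compactness and semicontinuity. For its necessity, choose such an $\e$-chart around a lift of $x$, and use (1) and Lemma~\ref{lem:complete}.
\end{proof}

\section{Cohomology of $\e$-charts}\label{sec:coh}
The goal of this section is to bound the higher cohomology of an $\e$-chart and to deduce Theorem~\ref{thm:snc}.

Let $A$ be a ring, $\Sigma$ a compact set of valuations of $A$, and $\ell\colon\Sigma\to\R$ continuous. Let $Q^q_\ell$ be the sheaf on $\Sigma$ of germs of forms modulo those with $v>\ell$. By Lemma~\ref{lem:complete}, its stalk at $x$ is $\Omega^q_{\sH(x)}/\{v_x>\ell(x)\}$. So it is unchanged by uniform completion of $A$, and it is compatible with passage to the fibers of a map of such spaces. On a chart, Corollary~\ref{cor:charts}(3) identifies $j_*\Omega^q_U/\fil_{<D}\Omega^q$ with $\sigma^{-1}Q^q_{-D}$. This gives a distinguished triangle
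\begin{equation}\label{eq:triangle}
\bR\Gamma(\fT,\fil_{<D}\Omega^q)\to\Omega^q_A\to\bR\Gamma(L_T,Q^q_{-D}).
\end{equation}
In the next two lemmas all valuations are assumed nontrivial and of finite rational rank. On $L_T$ this holds by Abhyankar's inequality.

\subsection{Discs}
For functions, vanishing results of the following kind go back to Bartenwerfer and van der Put \cite{vdP}. We pass to absolute differential forms by means of the Cartier operator.

\begin{lem}\label{lem:disc}
Let $H$ be a complete $F$-finite field, $\alpha\in H^\perf$ and $r,\ell\in\R$. Let $\Delta=\{v(h-\alpha)\ge r\}$ in the Berkovich affine line over $H$. Then $H^i(\Delta,Q^q_\ell)=0$ for $i>0$, and $\Omega^q_{H[h]}\to H^0(\Delta,Q^q_\ell)$ is surjective.
\end{lem}
\begin{proof}
Write $Q^q_\ell=\sM/\sM_\ell$, where $\sM=\bigcup_\ell\sM_\ell$ is the sheaf of rational forms without poles. Polynomial forms are dense in $H^0(\Delta,\sM)$. So it suffices to prove that $H^i(\Delta,\sM_\ell)=0$ for $i>0$.

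Call $y$ a cut point if it is the image of a Gauss valuation over $\bar H$ whose radius, written additively, is not in $\Q\cdot v(H^\times)$. It divides the projective line into closed sets $\Delta_+\ni\infty$ and $\Delta_-$, which meet only in $y$. Each point has a basis of connected neighborhoods bounded by finitely many cut points \cite[\S4.2]{Berkovich}. Hence a class of positive degree vanishes on all the closed pieces obtained by cutting $\Delta$ at suitable finitely many cut points. By Mayer--Vietoris, $H^i=0$ for $i\ge2$, and $H^1$ is generated by the boundaries of germs $\eta\in(\sM_\ell)_y$ at single cut points. We must split such a germ into sections over $\Delta_+\cap\Delta$ and $\Delta_-\cap\Delta$.

For $a\in H(h)$, let $a_+$ be the sum of its principal parts at the closed points in $\Delta_-$, and put $a_-=a-a_+$. The Mittag-Leffler theorem over $\bar H$ gives $v_z(a_\pm)\ge v_y(a)$ for $z\in\Delta_\pm$ \cite[\S2.2]{FvdP}. Decompose forms coefficientwise, using a basis of $\Omega^\bullet_H$ and $dh$. The minus parts are the forms regular on $\Delta_-$. The plus parts are the forms regular on $\Delta_+\setminus\{\infty\}$ and logarithmic at $\infty$ which vanish on setting $1/h=0$ and $\dlog h=0$. Both spaces are stable under $d$ and $C$. So the decomposition commutes with $d$ and $C$.

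We may assume that $\eta=a\dlog b_1\cdots\dlog b_q$ with $v_y(a)>\ell$. Put $\eta_\nu=a^{p^\nu}\dlog b_1\cdots\dlog b_q$. Then $\eta_\pm=C^\nu(\eta_{\nu,\pm})$. For $z\in\Delta_\pm\cap\Delta$, the bound on coefficients gives $v_z(\eta_{\nu,\pm})\ge p^\nu v_y(a)-\kappa$, with $\kappa$ independent of $\nu$. Lemma~\ref{lem:basis}(4) for $\sH(z)$ yields $v_z(\eta_\pm)\ge v_y(a)-\kappa/p^\nu$. Let $\nu\to\infty$.
\end{proof}

\begin{lem}\label{lem:fibration}
Let $A$ be $F$-finite, let $\Sigma$ and $\ell$ be as above, and let $r>0$.
\begin{enumerate}
\item Let $\pr\colon\Sigma_1\to\Sigma$ be the space of extensions to $A[h]$ with $v(h)\ge r$. Then
\[
\bR\pr_*Q^q_\ell=\bigoplus_{n\ge0}\bigl(Q^q_{\ell-nr}\,h^n\oplus Q^{q-1}_{\ell-(n+1)r}\,h^ndh\bigr).
\]
\item Let $t\in A^\times$, and let $\pr\colon\Sigma_1\to\Sigma$ be the space of extensions to $A_1=A[s^{1/p^\infty}]$ with $v(s/t-1)\ge r$. Then $\bR\pr_*Q^q_\ell=\pr_*Q^q_\ell$. There is an $A$-linear retraction $\lambda\colon A_1\to A$ which, through $\Omega^q_{A_1}=\Omega^q_A\otimes_AA_1$, induces a map $\pr_*Q^q_\ell\to Q^q_{\ell-(2q+1)r}$.
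\end{enumerate}
\end{lem}
\begin{proof}
Apply proper base change and Lemma~\ref{lem:disc} over $H=\sH(x)$. In (2), do so with $h=s^{1/p^\nu}$ and pass to the colimit. In both cases the higher direct images vanish, and the stalks of $\pr_*Q^q_\ell$ are generated by polynomial forms. In (1), the Gauss valuation of a polynomial form is the minimum over its terms, by \eqref{eq:compare}. This proves (1).

In (2), put $u=s/t-1$. The $s^Iu^n$, with $I\in\Z[1/p]\cap[0,1)$ and $n\ge0$, form a basis of $A_1$. Let $\lambda$ be the coefficient of $1$. On $H[s^{1/p^\infty}]$, let $v'$ be the norm, written additively, for which this basis is orthogonal with values $Iv(t)+nr$. Let $v_y$ be the Gauss point of the fiber.

Over $H^\perf$ and at level $p^\nu$, the elements $((s/t)^{1/p^\nu}-1)^iu^n$ with $0\le i<p^\nu$ are an orthogonal basis for both. Their values are $nr$ for $v'$ and $(n+i/p^\nu)r$ for $v_y$. Hence $v'\le v_y\le v'+r$.

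Let $v^\sharp$ be the tensor product of $v_x$ and $v_y$ on $\Omega^\bullet_H\otimes_HH(s^{1/p^\infty})$. As $du=-(1+u)\dlog t$, we have $v^\sharp(da)\ge v'(a)-r\ge v_y(a)-2r$ for polynomials $a$. The bound $v^\sharp(da)\ge v_y(a)-2r$ then holds for fractions too. By \eqref{eq:compare}, a polynomial form satisfies
\[
v_x(\lambda\eta)\ge v^\sharp(\eta)-r\ge v_y(\eta)-(2q+1)r.
\]
So $\lambda$ descends as claimed.
\end{proof}

\subsection{Almost vanishing}
\begin{prop}\label{prop:vanish}
Let $M$ be one of $Z_m\Omega^q$, $W_m\Omega^q$, $\sZ^q$, $\sB^q$ and $W_m\Omega^q/\sB^q$.
\begin{enumerate}
\item If $T$ is an $\e$-chart with $\e>0$ and $D$ is monomial, then the map $H^i(\fT,\fil_{<D}M)\to H^i(\fT,\fil_{<D+c\e}M)$ is zero for $i>0$.
\item For every modulus $D$ and model $Y$, the sheaves $R^i\pi_{Y*}\fil_{<D}M$ are quasi-coherent, and they vanish for $i>d$.
\end{enumerate}
\end{prop}
\begin{proof}
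We first prove (1) for $M=\Omega^q$. Put $r=2dp\e$ and $\ell=-D$. Consider two spaces of valuations over $L_T$:
\begin{align*}
\Sigma'&=\{v(s_i/t_i-1)\ge r\}&&\text{for the ring }A'=A[s_1^{1/p^\infty},\dots,s_d^{1/p^\infty}],\\
\Sigma''&=\{v(h_i)\ge r\}&&\text{for the ring }A''=A^\perf[h_1,\dots,h_d].
\end{align*}
Hats will denote uniform completions. We claim that the projection $\Sigma'\to L_T$ factors through $\Sigma''$, compatibly with the completed rings.

Lemma~\ref{lem:basis}(3) at the Shilov points gives $v_T(\partial_na)\ge v_T(a)-r|n|/2$. So $\tau$ defines a map $A\to\widehat{A''}$. As $A^\perf=A\otimes_PP^\perf$, we can also define $\psi\colon A''\to\widehat{A'}$ by
\[
\psi(a)=\sum_n\partial_n(a)(s/t-1)^n\ \ (a\in A),\qquad\psi(t_i^{1/p^\nu})=s_i^{1/p^\nu},\qquad\psi(h_i)=t_i/s_i-1 .
\]
The valuations of $A$ pulled back by $\tau$ or $\psi$ are at least $v_T$, so they lie in $L_T$. We therefore get maps $\Sigma'\to\Sigma''\to L_T$. They preserve the $v(t_i)$, and hence $\ell$. The map $\psi$ extends to $\widehat{A''}$, and $\psi\tau(a)=a$ by \eqref{eq:group}. This proves the claim.

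The completion of $A^\perf$ is a perfectoid algebra over $\F_p((\varpi^{1/p^\infty}))$. By \cite[Thm.~6.3]{Scholze}, its structure sheaf and its sheaf of topologically nilpotent functions have no higher cohomology. Thus, for the ring $A^\perf$, the sheaf $Q^0_0$ on $L_T$ is acyclic and its sections come from $A^\perf$. Multiplying by the units $\varpi^\gamma t^I$ with exponents in $\Z[1/p]$, and taking colimits, gives the same for $Q^0_{\ell'}$ with any monomial $\ell'$. Forms of positive degree on $A^\perf$ vanish. So Lemma~\ref{lem:fibration}(1) shows that $Q^q_\ell$ is acyclic on $\Sigma''$, and that its sections come from $\Omega^q_{A''}$.

Consequently, a class in $H^i(L_T,Q^q_\ell)$ becomes zero on $\Sigma'$ if $i>0$. If $i=0$, it becomes the class of a form over $\widehat{A'}$, and by density of a form over $A'$. Now apply Lemma~\ref{lem:fibration}(2) $d$ times. The image of our class in $H^i(L_T,Q^q_{\ell-c\e})$ is zero if $i>0$, and comes from $\Omega^q_A$ if $i=0$. By \eqref{eq:triangle}, this proves (1) for $\Omega^q$.

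For (2) with $M=\Omega^q$, let $a\in A^+$, and let $\eta\in\Omega^q_A$ satisfy $v(\eta)>-D$ where $v(a)=0$. By semicontinuity and compactness, $a^N\eta$ satisfies this on all of $L_T$ for large $N$. So the direct image of $\fil_{<D}\Omega^q$ on every model is quasi-coherent. Cohomology on $\fX$ is the colimit of the cohomology of these direct images, and the models have dimension at most $d$. This gives (2) for $\Omega^q$, and the vanishing for $i>d$ for all $M$.

Property (1) and quasi-coherence pass to extensions and to cokernels of injections, by Corollary~\ref{cor:charts}(2). Every $M$ in the list is built from the $\Omega^j$ by these operations and the isomorphisms of \S\ref{sec:sheaves}. Indeed, by \cite[0.2, I.3]{Illusie} and base change,
\begin{gather*}
B_1\Omega^{j+1}\cong\Omega^j/Z_1\Omega^j,\qquad Z_n\Omega^j/B_n\Omega^j\cong\Omega^j,\qquad B_{n+1}\Omega^j/B_1\Omega^j\cong B_n\Omega^j,\\
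\sB^q\cong\Omega^{q-1}/Z_m\Omega^{q-1},\qquad\sZ^q/\sB^q\cong W_m\Omega^q,
\end{gather*}
and the kernel of $W_{n+1}\Omega^q\to W_n\Omega^q$ is an extension of $\Omega^{q-1}/Z_n\Omega^{q-1}$ by $\Omega^q/B_n\Omega^q$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:snc}}\label{sec:comparison}
More generally, let $X$ be regular, let $E$ have snc support $\bigcup E_j$, and let $D=\sum n_jE_j$ with $n_j\in\R$. Put $D'=\sum(\lceil n_j\rceil-1)E_j$. We show that $\bfil_{<D}W_m\Omega^q=\fil_{D'}W_m\Omega^q_U$, which gives both assertions.

Locally, $X$ has a $p$-basis consisting of equations of the $E_j$ and units. This is a $0$-chart, and $D$ is monomial on it. Proposition~\ref{prop:vanish} applies with every $\e>0$. Since $\fil_{<D}=\bigcup\fil_{<D-\delta}$, the higher direct images vanish for every $M$ in that proposition.

The generators of $\fil_{D'}W_m\Omega^q_U$ in \cite[Defn.~2.1]{KM} satisfy $v_y\ge-D'(y)$ for all $y$. So they are sections of $\fil_{<D}W_m\Omega^q$. Conversely, Corollary~\ref{cor:charts}(1) with $\e=0$ shows that a section is a $W_m\sO_X$-linear combination of homogeneous elements of $W_m\Omega^q_P$ whose degrees satisfy $\chi_j>-n_j$. Such an element is a sum of terms $w\dlog[t]_J$ and $dw\dlog[t]_J$, with $w\in W_mP$ of the same degree \cite[I.2]{Illusie}. These lie in $\fil_{D'}W_m\Omega^q_U$. \qed

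\medskip
By this vanishing and Corollary~\ref{cor:charts}(2), the direct images for $\sZ^q$ and $W_m\Omega^q/\sB^q$ are likewise the sheaves $Z_1\fil_{D'}W_m\Omega^q_U$ and $\fil_{D'}W_m\Omega^q_U/dV^{m-1}\fil_{D'}\Omega^{q-1}_U$ of \cite{KM}.

\begin{exm}\label{exm:infinite}
Let $X=\mathbb P^2_k$, and let $U$ be the torus with coordinates $t_1,t_2$. The function $v(t_1)$ maps $L$ onto an interval. Let $D\ge0$ be the pullback of a continuous function whose zero set is a Cantor set. The locally constant $k$-valued functions on $\{D=0\}$ form an infinite dimensional subspace of $H^0(L,Q^0_{-D})$. The elements of $\sO(U)$ which map into it have bounded poles, so they form a finite dimensional space. Hence $H^1(X,\bfil_{<D}\sO)$ has infinite dimension.
\end{exm}

\section{Ekedahl's duality for arbitrary pairs}\label{sec:Ek}
We construct the trace, prove duality on an $\e$-chart, and then glue.

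\subsection{The trace}
For a separated morphism of finite type $a\colon Y\to S$, put $K_Y=(W_ma)^!W_m\Omega^e_S[e-d]$. On a smooth $\F_p$-scheme, Ekedahl identifies the top Hodge--Witt sheaf with a shift of the twisted inverse image of $\Lambda_m$, and $C$ becomes the trace of $\varphi$ (\cite{Ekedahl}; see \cite[\S1]{CR} and \cite[\S1]{Ren}). By relatively perfect base change, $C$ induces $K_S\cong\varphi^!K_S$. Hence $K_Y\cong\varphi^!K_Y$, and we have a map $C\colon\varphi_*K_Y\to K_Y$.

\begin{lem}\label{lem:K}
If $Y$ is regular and connected of $p$-rank $d$, there is an isomorphism $K_Y\cong W_m\Omega^d_Y$ compatible with $C$. It is unique up to $\Lambda_m^\times$.
\end{lem}
\begin{proof}
Locally, factor $a$ as a closed immersion $Y\to\mathbb A^n_S$ followed by the projection. In suitable $p$-bases, each of these is locally a relatively perfect base change of a linear map of affine spaces over $\F_p$. Such base changes commute with $W_m$ and are flat \cite[Prop.~4.1]{KM}. So the isomorphism exists locally. Two of them differ by a unit of $W_m\sO_Y$ fixed by $\varphi$. They thus form a Zariski torsor under the constant group $\Lambda_m^\times$, which is trivial as $Y$ is irreducible.
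\end{proof}

Fix such an isomorphism on $U$. We take the identity if $X=S$, and Ekedahl's if $S$ is the spectrum of a perfect field. By the lemma, it extends to the regular locus of every model $Y$. The complex $K_Y$ lies in degrees $[0,d]$, and $\sH^0K_Y$ satisfies $(S_2)$ \cite[Tag 0AWE]{SP}. Hence $\sH^0K_Y$ is the sheaf of top Witt forms which are regular in codimension one.

Put $\omega=\fil_{<0}W_m\Omega^d$. By \S\ref{sec:comparison} and \cite[Thm.~2.4(13)]{KM}, a top form is regular at a divisorial point $y$ exactly when $v_y>0$. So there are inclusions $\pi_{Y*}\omega\to\sH^0K_Y$. Write $\bR\pi_{Y*}\omega$ as the colimit of the derived direct images of $\pi_{Y'*}\omega$, over the models $Y'\to Y$. Grothendieck duality gives
\begin{equation}\label{eq:trace}
\bR\Hom(\bR\pi_{Y*}\omega,K_Y)=\holim_{Y'}\bR\Hom(\pi_{Y'*}\omega,K_{Y'}).
\end{equation}
This has no cohomology in negative degrees, and an element of $H^0$ is determined by its restriction to $U$. The inclusions therefore define a \emph{trace} $\bR\pi_{Y*}\omega\to K_Y$. The same argument, applied also to $\varphi_*\omega$, shows that it is compatible with change of model and with $C$. Pushing forward gives traces on $X$ and on $S$.

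\subsection{Duality on a chart}
Let $(M,M')$ be one of the following pairs, with the indicated pairing into $W_m\Omega^d$:
\begin{equation}\label{eq:pairs}
(W_m\Omega^q,\ W_m\Omega^{q'}),\ \ \alpha\beta;\qquad\quad
\bigl(\varphi_*\sZ^q,\ \varphi_*(W_m\Omega^{q'}/\sB^{q'})\bigr),\ \ C(\alpha\beta).
\end{equation}
On $\Spec P$, and hence on $U$, we have $M\cong\bR\sHom(M',W_m\Omega^d)$. For the first pair this is Ekedahl's theorem. It implies that $C(\alpha\beta)$ is a perfect pairing on $\varphi_*W_m\Omega^q\times\varphi_*W_m\Omega^{q'}$. The formula
\[
C(\alpha\,dV^{m-1}\beta)=\pm\,\underline p^{\,m-1}C^m(F^{m-1}d\alpha\cdot\beta),
\]
where $\underline p$ lifts and multiplies by $p$, shows that the annihilator of $\sB^{q'}$ is $\ker(F^{m-1}d)=\sZ^q$. The higher Ext sheaves vanish by the flag of \S\ref{sec:coeff}, since $\bR\sHom(\sO,W_m\Omega^d)=\underline p^{\,m-1}\Omega^d$.

Both pairings map $\fil_{<D}M\times\fil_{<-D}M'$ to $\omega$. Let $S_0\subset S$ be an affine open and $N$ a flat $W_m\sO(S_0)$-module. For an open $T\subset Y$ lying over $S_0$, with preimage $\fT$, cup product and trace give
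\begin{equation}\label{eq:dual}
H^i(\fT,\fil_{<D}M)\otimes N\longrightarrow\Ext^i_T(\bR\pi_{Y*}\fil_{<-D}M',\,K_Y\otimes N).
\end{equation}
By Grothendieck duality, and because twisted inverse image commutes with flat coefficients, this map depends only on $\fT$.

\begin{lem}\label{lem:local}
Let $T$ be an $\e$-chart, with $\e>0$, on which $D$ and the $v(t_i)$ vary by at most $\e$. Then the transition from $D$ to $D+c\e$ kills the kernel and cokernel of \eqref{eq:dual}.
\end{lem}
\begin{proof}
We may replace $D$ by a constant. By Proposition~\ref{prop:vanish}, we may replace the derived sections by $\Gamma_D=\Gamma(\fT,\fil_{<D}M)$ and $\Gamma'_{-D}=\Gamma(\fT,\fil_{<-D}M')$. Put $A_\gamma=\{a\in A:v_T(a)>\gamma\}$. By Corollary~\ref{cor:charts}(1), the flags of \S\ref{sec:coeff} induce filtrations of these modules whose graded pieces lie between modules $A_{\gamma+c\e}$ and $A_\gamma$. In particular they are finite, so we may omit $N$.

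\emph{Positive degrees.} Let $K=\bR\Hom_{W_mA^+}(A^+,K_T)$. It is a dualizing complex on $A^+$ with $\varphi^!K\cong K$. By d\'evissage, it suffices to show that the inclusion $A_{\gamma+\delta}\subset A_\gamma$ induces zero on $\Ext^i_{A^+}(-,K)$ for $i>0$ and $\delta>d\e$.

These Ext modules are finite and supported on $V(\varpi)$. Up to multiplication by powers of $\varpi$, there are finitely many $A_\gamma$. So there is an integer $b$ such that $A_{\gamma+b}\subset A_\gamma$ induces zero for every $\gamma$. The same holds after applying $\varphi^\nu_*$, since $\varphi^!K\cong K$. If $\delta\ge d\e+b/p^\nu$, then Lemma~\ref{lem:basis}(3) lets us factor our inclusion as
\[
A_{\gamma+\delta}\xrightarrow{a\mapsto a^{p^\nu}}\varphi^\nu_*A_{p^\nu(\gamma+\delta)}\subset\varphi^\nu_*A_{p^\nu(\gamma+\delta)-b}\xrightarrow{a\mapsto a_0}A_\gamma ,
\]
with $a_0$ as in \eqref{eq:expand}. The middle map induces zero, as required.

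\emph{Degree zero.} Both $\Gamma_D$ and $\Gamma_D^*=\Hom(\Gamma'_{-D},H^0K_T)$ are submodules of $M(A)$. We must show that $\Gamma^*_D\subset\Gamma_{D+c\e}$. Choose a flag $(e_i)$ of $M(P)$, with $s=0$ or $s=1$ according to the pair. The annihilators form a flag of $M'(P)$. Its generators $e_i'$ can be chosen of degree $-\chi_i$, so that $e_i'$ kills $e_{i+1},\dots$ and pairs with $e_i$ to $\underline p^{\,m-1}\dlog t$.

Let $[a]^{p^s}e_i$ be the first nonzero term of $\eta\in\Gamma_D^*$. Let $\gamma$ be the maximum of $(D+v(t^{\chi_i}))/p^{s+m-1}$ on $L_T$. For $a'\in A_\gamma$ we have $[a']^{p^s}e_i'\in\Gamma'_{-D}$. Hence $aa'\dlog t$ is regular at every Shilov point $y$, that is, $v_y(aa'\dlog t)>0$.

Now $v_y$ is discrete, $v_y(\dlog t)$ lies in its value group, and $A_\gamma$ contains an element of the least value greater than $\gamma$. It follows that $v_y(a\dlog t)\ge-\gamma$, so $v_y(a)\ge-\gamma-\e$. Thus $[a]^{p^s}e_i\in\Gamma_{D+c\e}$. Subtract this term from $\eta$ and repeat.
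\end{proof}

\subsection{Gluing}
\begin{thm}\label{thm:almost}
For every $\fT$ and $N$, the map \eqref{eq:dual} is an almost isomorphism.
\end{thm}
\begin{proof}
Let $h^i\to h'^i$ be the colimit over $\delta>0$ of \eqref{eq:dual} for $D-\delta$. It suffices to show that this is bijective for every $D$. Take also the colimit over the schemes $X_l$. This tensors the map with $W_m(\bar\F_p)$, and extends it to the quasi-compact opens of $\bar\fX$ over $S_0$. The two sides are presheaves with compatible Mayer--Vietoris sequences, and they vanish for $i<-d$.

The map is bijective on stalks. Over $U$ this was noted after \eqref{eq:pairs}. At a boundary point, an element of the kernel or cokernel comes from some $D-\delta$. By Proposition~\ref{prop:unif}, we can restrict it to a chart as in Lemma~\ref{lem:local} with $c\e<\delta/2$. It dies there.

We conclude by induction on $i$. Suppose that the map is bijective on all quasi-compact opens in degrees less than $i$. By Mayer--Vietoris, an element of the kernel in degree $i$ which vanishes on two opens vanishes on their union. As its stalks vanish, the kernel is zero. Given this injectivity, the same argument applies to the cokernel.
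\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Ek}]
By Theorem~\ref{thm:almost} and Grothendieck duality for $Y\to X$, the maps
\[
\bfil_{<D+\delta}W_m\Omega^q\to\bR\sHom(\bfil_{<-D-\delta}W_m\Omega^{q'},K_X)
\]
induce pro-isomorphisms on cohomology over a basis of opens of $X$ as $\delta\downarrow0$. Take homotopy limits, and use that $\bfil_{<-D}$ is the homotopy colimit of the $\bfil_{<-D-\delta}$. The global statement follows from Grothendieck duality for $W_mf$.
\end{proof}

\section{Kato's duality for arbitrary pairs}\label{sec:Kato}
In this section we transfer Theorem~\ref{thm:almost} to $S_\rp$ and prove Theorem~\ref{thm:Kato}.

\subsection{The complexes and their pairing}
Let $\bar F\colon W_m\Omega^q\cong\sZ^q/\sB^q$ be the inverse Cartier operator. Along with $\sF^q_{<D}$, consider
\[
\sG^q_{<D}=\bigl[\fil_{<\min(D,D/p)}W_m\Omega^q\xrightarrow{1-\bar F}\fil_{<D}(W_m\Omega^q/\sB^q)\bigr],\qquad
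\mathcal E=[\omega\xrightarrow{1-C}\omega].
\]
Put $\mathcal P=\fil_{<D}W_m\Omega^q\oplus\fil_{<D/p}W_m\Omega^q$. There are exact sequences
\begin{gather*}
0\to\fil_{<D}\sZ^q\xrightarrow{(1,C)}\mathcal P\xrightarrow{(1,-\bar F)}\fil_{<D}(W_m\Omega^q/\sB^q)\to0,\\
0\to\fil_{<\min(D,D/p)}W_m\Omega^q\xrightarrow{(1,1)}\mathcal P\xrightarrow{(1,-1)}\fil_{<\max(D,D/p)}W_m\Omega^q\to0.
\end{gather*}
The first is exact by Corollary~\ref{cor:charts}(2). The second is exact because the stalk of $\fil_{<D}$ at $\xi$ depends only on $D(\sigma\xi)$. The two-term complex which maps the direct sum of the left terms to $\mathcal P$ is therefore quasi-isomorphic to both $\sF^q_{<D}$ and $\sG^q_{<D}$.

Following Milne \cite[\S1]{Milne} and \cite[\S5.3]{KM}, define a pairing
\begin{equation}\label{eq:Milne}
\sF^q_{<D}\times\sG^{q'}_{<-D}\to\mathcal E
\end{equation}
by $\alpha\beta$ in bidegrees $(0,0)$ and $(1,0)$, and by $-C(\alpha\beta)$ in bidegree $(0,1)$. It is a pairing of complexes because $C(\alpha\bar F\beta)=C(\alpha)\beta$.

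Let $g=f\pi\colon\fX\to S$. The pullback $\mathcal N\mapsto\mathcal N^\rp$ of Zariski $W_m\sO_S$-modules to $S_\rp$ is exact, and commutes with tensor products and with $\varphi_*$ \cite[Prop.~4.1]{KM}. For a $W_m\sO_\fX$-module, take its Godement resolution, apply $g_*$, and then apply $(-)^\rp$. Each of the maps $1$, $C$, $\bar F$ and each of the products above is linear after Frobenius twists. So these maps extend, and so do the identities between them. Taking total complexes defines $\bF^q_{<D}$ from $\sF^q_{<D}$.

The two exact sequences above are also linear after twists, so $\sG^q_{<D}$ defines the same object. Together with \S\ref{sec:comparison} and \cite[\S5.1]{KM}, this justifies the comparison stated after Theorem~\ref{thm:Kato}.

The trace $\bR g_*\omega\to K_S$ commutes with $C$ up to a homotopy. This homotopy is unique up to homotopy, by the vanishing in negative degrees in \eqref{eq:trace} for $\varphi_*\omega$. The complex $[W_m\Omega^{e,\rp}_S\xrightarrow{1-C}W_m\Omega^{e,\rp}_S]$ resolves $W_m\Omega^{e,\rp}_{S,\log}$. So \eqref{eq:Milne} induces a map, natural in $D$,
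\[
\Phi_D\colon\bF^q_{<D}\to\D_S(\bF^{q'}_{<-D})[e-d].
\]

\subsection{Proof of Theorem~\ref{thm:Kato}}
The boundary map of the resolution just mentioned gives
\begin{equation}\label{eq:KatoCoh}
\bR\sHom_{W_m\sO^\rp}(\mathcal N^\rp,W_m\Omega^{e,\rp}_S)\to\D_S(\mathcal N^\rp)[1].
\end{equation}
Kato proved that this is an isomorphism for $\mathcal N=\sO_S$ \cite[Thm.~3.2(ii), (4.2.4)]{Kato}; see also \cite[\S6.2]{KM}. Both sides are exact in $\mathcal N$ and turn direct sums into products. Over an affine open $S_0$, the module $\sO(S_0)$ generates the derived category of $W_m\sO(S_0)$ under triangles and sums. So \eqref{eq:KatoCoh} is an isomorphism for every complex with quasi-coherent cohomology.

Filter $\sF^q_{<D}$ and $\sG^{q'}_{<-D}$ by degree. The graded pieces of \eqref{eq:Milne} are, up to sign, the two pairings \eqref{eq:pairs} followed by $\omega[-1]\to\mathcal E$. Their moduli $D_1$ are $\max(D,D/p)$ and $D$, and both increase strictly with $D$. By \eqref{eq:KatoCoh} and Proposition~\ref{prop:vanish}(2), the graded pieces of $\Phi_D$ are shifts of the maps
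\[
(\bR g_*\fil_{<D_1}M)^\rp\to\bR\sHom_{W_m\sO^\rp}\bigl((\bR g_*\fil_{<-D_1}M')^\rp,K_S^\rp\bigr).
\]
Take cohomology on an affine $S'\in S_\rp$ lying over an affine open $S_0$. By Grothendieck duality we obtain \eqref{eq:dual}, for $\fT=g^{-1}S_0$ and the flat module $N=W_m\sO(S')$. By Theorem~\ref{thm:almost} and the five lemma, $\Phi_D$ is an almost isomorphism on every such $S'$.

The homotopy limit of the $\Phi_{D+\delta}$ is the first isomorphism of the theorem. The homotopy colimit of the $\Phi_{-D-\delta}$, with $q$ and $q'$ interchanged, is the second. \qed

\section{Duality for logarithmic Hodge--Witt cohomology}\label{sec:Milne}
It remains to prove the cohomological statements. The graded pieces of $\bF^q_{<D}$ have quasi-coherent cohomology. So its \'etale cohomology, with or without support, is the Zariski cohomology of $\sF^q_{<D}$ on $\fX$.

\begin{proof}[Proof of Theorem~\ref{thm:Milne}]
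The module $I=H^e_o(S,W_m\Omega^e_S)$ is an injective hull of the residue field of the complete local ring $W_m\sO(S)$. Identify $S$ with the completion of $\mathbb P^e_k$ at a rational point. Ekedahl's trace for $\mathbb P^e_k$ over $\F_p$ then gives a residue $I\to\Lambda_m$. It is invariant under $C$, and identifies Matlis duality for modules supported at $o$ with $\Hom(-,\Lambda_m)$. Together with \eqref{eq:Milne} and the trace, it gives
\begin{equation}\label{eq:last}
H^i(S,\bF^q_{<D})\to\Hom\bigl(H^{d+1-i}_o(S,\bF^{q'}_{<-D}),\Lambda_m\bigr).
\end{equation}
Local duality over a complete local ring holds for all complexes of modules \cite[Tag 0A84]{SP}. It gives $\Ext^i(\mathcal N,K_S)=\Hom(H^{d-i}_o(S,\mathcal N),\Lambda_m)$. So the maps induced by \eqref{eq:last} on the two graded pieces are those of Theorem~\ref{thm:almost}. Hence \eqref{eq:last} is an almost isomorphism. Apply it to $D+\delta$ and pass to the limit.
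\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:finite}]
The argument is the same in both cases. Let $H_1\to H_2$ be the map from level $D$ to level ${<}\,D+E$. Let $H_2'\to H_1'$ be the map from level $-D-E$ to level ${<}\,{-D}$, in the complementary degrees. Theorem~\ref{thm:Ek} or Theorem~\ref{thm:Milne} gives $H_1=(H_1')^\vee$ and $H_2'=H_2^\vee$.

The two resulting pairings on $H_1\times H_2'$ can both be computed at the intermediate levels ${<}\pm(D+E/2)$. In the second case we use \eqref{eq:Milne} for both. This is legitimate: at the level of $\Lambda_m$-duals, the transposes of its graded pieces are also almost isomorphisms, since the proof of Theorem~\ref{thm:almost} is symmetric in $M$ and $M'$. So the two maps are adjoint.

As $W_m(k)$ and $\Lambda_m$ are self-injective, the images $\bar H$ and $\bar H'$ satisfy $\bar H=(\bar H')^\vee$ and $\bar H'=\bar H^\vee$. Thus $\bar H$ is reflexive. It is a direct sum of cyclic modules, and an infinite such sum is not reflexive. So $\bar H$ has finite length.
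\end{proof}

\end{document}
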